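\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vecdiv}{\operatorname{div}}
\newcommand{\bA}{\bar{A}}
\newcommand{\bh}{\bar{h}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\title[Convexity estimates with free boundary]{A short proof of the convexity estimates for mean curvature flow with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mean curvature flow; convexity estimates; free boundary; Krylov--Tso inequality}

\begin{document}

\begin{abstract}
We give a short proof of the convexity estimates of \cite{edelen} for immersed, mean-convex flows with free boundary, under the same hypotheses on the barrier. A parabolic Alexandrov--Bakelman--Pucci inequality takes the place of the Michael--Simon inequality and Stampacchia iteration. We need no trace inequality, and no induction on symmetric polynomials. When the boundary is empty the argument proves the estimates of \cite{hs-convex}.
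\end{abstract}

\maketitle

\section{Introduction}

Huisken and Sinestrari \cite{hs-scalar}, \cite{hs-convex} showed that a closed, mean-convex hypersurface moving by mean curvature is almost convex wherever its curvature is large. Edelen \cite{edelen} extended this to flows with free boundary. We prove Edelen's theorem by a shorter and more elementary argument.

Let the \emph{barrier} $S \subset \R^{n+1}$, $n \geq 2$, be a smooth embedded hypersurface with unit normal $\nu_S$. As in \cite{edelen} we assume bounded geometry and positive inscribed radius, so that the signed distance to $S$ has bounded derivatives on a tubular neighborhood of fixed width. Cutting it off, we obtain a function $d \in C^\infty(\R^{n+1})$ with
\begin{equation}\label{eqn:d}
\|d\|_{C^4} < \infty, \qquad d = 0 \ \text{ and } \ \bar\nabla d = \nu_S \ \text{ on } S .
\end{equation}
Nothing else about $S$ will be used.

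Let $\Sigma^n$ be a compact manifold with boundary. A \emph{mean curvature flow with free boundary in $S$} is a family of immersions $F : \Sigma \times [0,T) \to \R^{n+1}$ satisfying
\[
\partial_t F = -H\nu \ \text{ on } \Sigma, \qquad F \in S \ \text{ and } \ N = \nu_S \ \text{ on } \partial\Sigma .
\]
Here $\nu$ is the unit normal of $\Sigma_t = F(\Sigma,t)$, $N$ is the outward unit conormal, and $H$ is the trace of the second fundamental form $A = (h_{ij})$, with the convention $\nabla^2 F = -A\nu$. Stahl \cite{stahl-regularity} constructed such a flow from any smooth $\Sigma_0$ satisfying the boundary conditions. It is smooth up to $\partial\Sigma$ for $t > 0$, and $F$ and its first two spatial derivatives are continuous up to $t = 0$.

We assume throughout that $H > 0$ on $\Sigma_0$, and prove the following two theorems of \cite{edelen}.

\begin{theorem}\label{theorem:A-H}
For some $\alpha = \alpha(S,n) \geq 0$ and $C = C(S,\Sigma_0)$, we have
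\[
|A| \leq C e^{\alpha t} H \quad \text{on } \Sigma \times [0,T).
\]
\end{theorem}

\begin{definition}
Write $\lambda_1 \leq \dots \leq \lambda_n$ for the principal curvatures, and
\[
S_k = \sum_{i_1 < \dots < i_k} \lambda_{i_1} \cdots \lambda_{i_k} .
\]
\end{definition}

\begin{theorem}[Convexity pinching]\label{theorem:convexity}
Suppose $T < \infty$. Given $\epsilon > 0$, there is a $C_\epsilon = C_\epsilon(S,\Sigma_0,T,n)$ so that
\begin{equation}\label{eqn:lambda-1}
\lambda_1 \geq -\epsilon H - C_\epsilon \quad \text{on } \Sigma\times[0,T).
\end{equation}
Consequently, given $\eta > 0$, there is a $C = C(S,\Sigma_0,T,\eta,n)$ so that
\begin{equation}\label{eqn:S-k}
S_k \geq -\eta H^k - C \quad \text{on } \Sigma\times[0,T), \quad k = 1, \dots, n .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{theorem:convexity} extends to initial data with $H \geq 0$. By the strong maximum principle and the Hopf lemma, each component of the flow is then either stationary or has $H > 0$ for $t > 0$, and we can restart at time $T/2$. The paper \cite{edelen} also reproves Stahl's theorem \cite{stahl-convergence} on convex flows with spherical barrier. We do not treat that separate result.
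\end{remark}

The proof in \cite{edelen} follows \cite{hs-convex}. It is an induction on $k$, based on the quotients $S_{k+1}/S_k$ of a twice-perturbed second fundamental form. Each step runs the scheme of Huisken \cite{huisken}, in which $L^p$ bounds become pointwise bounds through the Michael--Simon inequality and Stampacchia iteration, and the boundary integrals are estimated by a trace inequality. For closed hypersurfaces Langford \cite{langford} removed the induction by estimating a single convex function of the curvatures. His proof keeps the Michael--Simon inequality and the iteration, as do its local versions \cite{langford-local}, \cite{cheng}. For embedded flows there are also proofs by blow-up, see \cite{white}, \cite{hk}, and \cite{ehiz} in the free boundary case.

We describe our argument. The coordinate functions solve the heat equation along the flow. Because of this, the contact set method of Krylov \cite{krylov} and Tso \cite{tso} works on $\Sigma_t$ with no curvature error at all. It bounds $\sup f$ by the spacetime integral of $((\partial_t - \Delta) f)_+^{n+1}$, in one application of the area formula (Section \ref{section:abp}). We have not seen it used for pinching estimates before.

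We apply this to $f = G_+^p H$. Up to lower order terms and a boundary correction, $G$ is the smooth function $\tr e^{-KA/H} - (n+2)$ with $K$ large. The correction makes $\nabla_N G \leq -1$. For large $p$ this one condition keeps contact points away from $\partial\Sigma$, and also gives the only boundary integral in the proof a good sign.

Two further ingredients are borrowed. Integrating Simons' identity to absorb the reaction term is the idea of \cite{huisken}, and our form of it is close to the Poincar\'e inequality of \cite{langford}. Perturbing $A$ to make $N$ an eigenvector is the idea of \cite{edelen}. Sections \ref{section:prelim}--\ref{section:A-H}, which prove Theorem \ref{theorem:A-H}, are a condensed version of Edelen's argument, included so that no lemma of \cite{edelen} is assumed.

\begin{definition}
We write $O(w)$ for a quantity whose norm is at most $c(n,S)w$. We set $\Box = \nabla_t - \Delta$, where $\nabla_t$ is the time derivative for which the induced metric $g$ is parallel. Thus $\nabla_t = \partial_t$ on functions, and $\nabla_t \theta_i = \partial_t\theta_i + Hh_i^j\theta_j$ on one-forms. Differential inequalities and boundary conditions are always understood for $t > 0$.
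\end{definition}

\section{Krylov--Tso with free boundary}\label{section:abp}

We adapt the inequality of \cite{krylov}, \cite{tso} to the flow. The contact set is taken in the normal bundle, as in Brendle's proof of the Michael--Simon inequality \cite{brendle}.

\begin{theorem}\label{theorem:abp}
Suppose $|F| \leq R$. Let $f$ be continuous on $\Sigma\times[0,T)$ and $C^2$ for $t > 0$, with $\nabla_N f \leq -f$ on $\partial\Sigma$. Then
\[
\sup f \leq \max_{\Sigma_0} f_+ + 2R + 1 + c(n) \int_0^T\!\!\int_{\Sigma_t} (\Box f)_+^{n+1} .
\]
\end{theorem}

\begin{proof}
Let $I$ be the interval $(\max_{\Sigma_0} f_+ + R + 1,\ \sup f - R)$, which we may assume is nonempty. Take $\ell \in I$, and $\xi$ in the open unit ball $B \subset \R^{n+1}$. The function $f - \ip{\xi}{F}$ is less than $\ell$ at time $0$, and exceeds $\ell$ somewhere. So there is a first time $t > 0$ at which it equals $\ell$, say at $x \in \Sigma$.

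At this point $f > 1$. If $x$ were in $\partial\Sigma$ we would have $\nabla_N (f - \ip{\xi}{F}) \leq -f + 1 < 0$, which is impossible at a spatial maximum. So $x$ is interior. The first and second derivative tests give $\xi = \nabla f + s\nu$ for some $s \in (-1,1)$, and
\begin{equation}\label{eqn:contact}
-(\nabla^2 f + sA) \geq 0, \qquad \partial_t f + sH \geq 0 .
\end{equation}

Let $\Gamma$ be the set of $(x,s,t) \in \operatorname{int}\Sigma \times (-1,1) \times (0,T)$ satisfying \eqref{eqn:contact}. Now regard
\[
\xi = \nabla f + s\nu, \qquad \ell = f - \ip{\xi}{F}
\]
as functions of $(x,s,t)$. We have shown that the image of $\Gamma$ under $\Psi = (\xi,\ell)$ contains $B \times I$.

The differentials of these functions satisfy
\[
D\ell + \ip{F}{D\xi} = Df - \ip{\xi}{DF} = (\partial_t f + sH)\, Dt .
\]
Perform this row operation on $D\Psi$, and split $D\xi$ into tangential and normal parts. In orthonormal frames the resulting matrix is
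\[
\begin{pmatrix}
\nabla^2 f + sA & 0 & \ast \\
\ast & 1 & \ast \\
0 & 0 & \partial_t f + sH
\end{pmatrix}.
\]
By \eqref{eqn:contact} and the arithmetic-geometric mean inequality, on $\Gamma$ we have
\[
|\det D\Psi| \leq \left( \frac{(\partial_t f + sH) - (\Delta f + sH)}{n+1} \right)^{n+1} \leq (\Box f)_+^{n+1} .
\]
The area formula now gives $|B|\,|I| \leq 2\int_0^T\!\int_{\Sigma_t} (\Box f)_+^{n+1}$.
\end{proof}

\section{General inequalities and pointwise bounds}\label{section:general}

In this section we suppose that $T < \infty$, and that for some $\Lambda \geq 1$
\begin{equation}\label{eqn:standing}
|F| \leq \Lambda, \qquad H > 0, \qquad |A| \leq \Lambda H, \qquad \nabla_N H \leq \Lambda H \ \text{ on } \partial\Sigma .
\end{equation}
Recall that $\Box H = |A|^2 H$, and that the volume form obeys $\partial_t dV = -H^2 dV$. In particular $|\Sigma_t| \leq |\Sigma_0|$. Write $v = \nabla \log H$.

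Let $G \leq \Lambda$ be a function which is continuous on $\Sigma\times[0,T)$ and smooth for $t > 0$. We say $G$ satisfies $(\star)$ if there are a function $Q \geq 0$ and a smooth tangent vector field $X$, both defined for $t>0$, such that wherever $G > 0$
\begin{align}
&|v| + |X| \leq \Lambda Q, \tag{GRADIENT}\\
&\Box G \leq 2\ip{v}{\nabla G} - Q^2/\Lambda + \Lambda H, \tag{EVOLUTION}\\
&H^2 \leq \vecdiv X + \Lambda Q^2, \tag{SIMONS}\\
&\nabla_N G \leq -1 \ \text{ and } \ \ip{X}{N} \leq \Lambda \ \text{ on } \partial\Sigma. \tag{BOUNDARY}
\end{align}

\begin{theorem}\label{theorem:general}
If $G$ satisfies $(\star)$, then $G_+^p H$ is bounded on $\Sigma\times[0,T)$ for some $p = p(n,\Lambda)$. The bound depends only on $(n,\Lambda,T,\Sigma_0)$.
\end{theorem}

A single computation supplies everything needed to apply Theorem \ref{theorem:abp}.

\begin{lemma}\label{lemma:u}
Suppose $G$ satisfies $(\star)$, and let $m \geq 1$. For all $p \geq p_0(m,\Lambda)$ the function $u = G_+^p H^m$ is $C^2$ for $t > 0$, and satisfies
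\[
\Box u \leq C(H^2 u + 1), \qquad \nabla_N u \leq -u \ \text{ on } \partial\Sigma, \qquad \frac{d}{dt}\int_{\Sigma_t} u \leq C|\Sigma_0| ,
\]
where $C = C(m,\Lambda,p)$.
\end{lemma}

\begin{proof}
The constants $c, c_1$ below depend on $m$ and $\Lambda$, but not on $p$. Take $p \geq m+3$. Then $u$ is $C^2$, and vanishes together with its first two derivatives where $G \leq 0$. It therefore suffices to check pointwise inequalities where $G > 0$.

There, put $z = p\nabla G/G$, so that $\nabla u = (z + mv)u$. By (EVOLUTION), (GRADIENT) and $G \leq \Lambda$,
\begin{align*}
\frac{\Box u}{u}
&= p\frac{\Box G}{G} + m|A|^2 - \frac{p-1}{p}|z|^2 - 2m\ip{z}{v} - m(m-1)|v|^2 \\
&\leq \Lambda\frac{pH}{G} + m\Lambda^2H^2 - \frac34|z|^2 + c|z|Q - \frac{p}{\Lambda^2}Q^2 .
\end{align*}
If $GH \geq p$, then $upH/G \leq H^2u$. If $GH < p$, then
\[
upH/G = p(GH)^{m+1}G^{p-m-2} \leq C .
\]
In either case, using $c|z|Q \leq \frac14|z|^2 + c^2Q^2$, we get
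\begin{equation}\label{eqn:u-evolution}
\Box u \leq c_1H^2u - \Big( \frac12|z|^2 + \Big(\frac{p}{\Lambda^2} - c\Big)Q^2 \Big)u + C .
\end{equation}
For large $p$ this proves the first assertion. The second holds because, by (BOUNDARY) and for large $p$,
\begin{equation}\label{eqn:u-boundary}
\nabla_N u \leq (m\Lambda - p/\Lambda)u \leq -(1 + c_1\Lambda)u .
\end{equation}

For the third, (SIMONS) and (GRADIENT) give
\begin{align*}
c_1H^2u &\leq c_1\vecdiv(uX) - c_1\ip{z+mv}{X}u + c_1\Lambda Q^2u \\
&\leq c_1\vecdiv(uX) + \Big(\frac12|z|^2 + cQ^2\Big)u .
\end{align*}
Inserting this in \eqref{eqn:u-evolution}, we find for large $p$ that
\[
\partial_t u \leq \vecdiv(\nabla u + c_1uX) + C .
\]
By \eqref{eqn:u-boundary} and (BOUNDARY) we have $\ip{\nabla u + c_1uX}{N} \leq 0$ on $\partial\Sigma$. Hence
\[
\frac{d}{dt}\int_{\Sigma_t} u \leq \int_{\Sigma_t}\partial_t u \leq C|\Sigma_0| . \qedhere
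\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:general}]
Choose $p \geq \max\{p_0(1,\Lambda),\, p_0(3n+3,\Lambda)\}$, and let $f = G_+^pH$. Lemma \ref{lemma:u} with $m = 1$ gives $\nabla_N f \leq -f$ and
\[
(\Box f)_+^{n+1} \leq C\big( G_+^{(n+1)p}H^{3n+3} + 1 \big).
\]
Lemma \ref{lemma:u} with $m = 3n+3$, and $(n+1)p$ in place of $p$, bounds the integral of the right side over $\Sigma_t$ uniformly in $t < T$. Now apply Theorem \ref{theorem:abp}.
\end{proof}

\section{Free boundary preliminaries}\label{section:prelim}

It remains to establish \eqref{eqn:standing}, and to find a suitable $G$. Until Section \ref{section:convexity} we allow $T = \infty$. We use the following standard identities, for which see \cite{huisken}.

\begin{proposition}\label{prop:standard}
The tensor $\nabla A$ is totally symmetric (Codazzi), and
\begin{equation}\label{eqn:simons}
\Delta A - \nabla^2H = HA^2 - |A|^2A
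\end{equation}
(Simons). Along the flow $\partial_t dV = -H^2dV$, $\partial_t\nu = \nabla H$, and
\[
\Box F = 0, \qquad \Box\nu = |A|^2\nu, \qquad \Box A = |A|^2A, \qquad \Box H = |A|^2H .
\]
\end{proposition}

We identify a function $\phi$ on $\R^{n+1}$ with $\phi\circ F$. Since $\Box F = 0$, we have $\Box\phi = -\tr_{T\Sigma}\bar\nabla^2\phi$. So by \eqref{eqn:d}, each of $d$, $\nabla d$, $\Box d$ is $O(1)$, and $\nabla d = N$ on $\partial\Sigma$. Let $\omega$ be the one-form $\bar\nabla^2d(\nu,\cdot)$ on $\Sigma$.

\begin{proposition}\label{prop:boundary}
On $\partial\Sigma$ we have $\nabla_NH = \bar\nabla^2d(\nu,\nu)H$, and $A(V,N) = -\omega(V)$ for all $V \in T\partial\Sigma$.
\end{proposition}

\begin{proof}
These are the derivatives of the boundary identity $\ip{\nu}{\bar\nabla d} = 0$ in the directions $\partial_t$ and $V$.
\end{proof}

\begin{proposition}\label{prop:H-and-F}
For some $\alpha_0 = \alpha_0(S,n) \geq 0$ and $C = C(S,\Sigma_0)$,
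\[
H \geq C^{-1}e^{-\alpha_0t}, \qquad |F| \leq C(1+t) .
\]
\end{proposition}

\begin{proof}
Fix $c = c(n,S)$ with $|\Box d| < c$. Suppose that $\Box\psi \leq 0$, and $\nabla_N\psi < b$ on $\partial\Sigma$ for some $b > 0$. Then $\tilde\psi = \psi - b(d + ct)$ has $\Box\tilde\psi < 0$ and $\nabla_N\tilde\psi < 0$, so $\tilde\psi \leq \max_{\Sigma_0}\tilde\psi$.

Apply this to $\psi = \ip{\xi}{F}$ for each unit vector $\xi$, and to $\psi = -\log H$ for as long as $H > 0$. The resulting lower bound shows that $H$ never vanishes.
\end{proof}

\begin{definition}
The \emph{perturbed second fundamental form} is $\bA = (\bh_{ij}) = A + P$, where
\[
P = \omega\otimes\nabla d + \nabla d\otimes\omega - \tfrac2n\ip{\omega}{\nabla d}\,g .
\]
\end{definition}

This is the perturbation of \cite{edelen}, made trace-free. We have $\tr\bA = H > 0$, so $\bA$ never vanishes. By Proposition \ref{prop:boundary},
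\begin{equation}\label{eqn:eigenvector}
\bA(V,N) = 0 \quad \text{for all } V \in T\partial\Sigma .
\end{equation}

\section{Evolution and boundary derivatives of $\bA$}\label{section:tensors}

\begin{proposition}\label{prop:P}
We have
\begin{equation}\label{eqn:P}
P = O(1), \qquad \nabla P = O(1+|A|), \qquad \Box P = O(1+|A|^2).
\end{equation}
Therefore $\Box\bA = |A|^2\bA + E$, where $E = \Box P - |A|^2P = O(1+|A|^2)$.
\end{proposition}

\begin{proof}
By the product rule, the class of tensors satisfying all three bounds \eqref{eqn:P} is closed under sums, products and contractions. It contains $g$, the components of $\nu$, and the first and second partial derivatives of $d$. It also contains the components of $\nabla F$. Indeed $\nabla^2F = -A\nu$, and in an orthonormal frame
\[
\nabla_t\nabla_iF = -(\nabla_iH)\nu, \qquad \Delta\nabla_iF = -(\nabla_iH)\nu - h_{ik}h_{kj}\nabla_jF .
\]
The tensor $P$ is built from these.
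\end{proof}

The next lemma is a variant of \cite[Lemma 2.3]{huisken}. We will use it with $\rho = |\bA|$ and with $\rho = H$.

\begin{lemma}\label{lemma:codazzi}
Let $\rho > 0$ be a smooth function, and $M = \bA/\rho$. At a point where at least two eigenvalues of $M$ have absolute value $\geq \delta > 0$, we have
\[
\delta\,|\nabla\log\rho| = O\Big( |\nabla M| + \frac{1+|A|}{\rho} \Big).
\]
\end{lemma}

\begin{proof}
Diagonalize $M$ at the point, with eigenvalues $\mu_i$. Given $k$, pick $i \neq k$ with $|\mu_i| \geq \delta$. Then, with no summation,
\[
\mu_i\nabla_k\log\rho + \nabla_kM_{ii} - \nabla_iM_{ki} = \frac{\nabla_k\bh_{ii} - \nabla_i\bh_{ki}}{\rho} = \frac{\nabla_kP_{ii} - \nabla_iP_{ki}}{\rho}
\]
by the Codazzi equation. Now use \eqref{eqn:P}.
\end{proof}

\begin{lemma}\label{lemma:boundary}
At each point of $\partial\Sigma$ there is an orthonormal eigenbasis of $\bA$ containing $N$. In this basis the diagonal entries of $\nabla_NA$ and $\nabla_N\bA$ are $O(1+|A|)$.
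\end{lemma}

\begin{proof}
The first statement is \eqref{eqn:eigenvector}. Let $V$ be a local unit vector field tangent to $\partial\Sigma$. Differentiating \eqref{eqn:eigenvector} along $V$, and using $\ip{\nabla_VV}{N} = -\ip{V}{\nabla_VN}$, we get
\[
(\nabla_V\bA)(V,N) = \ip{V}{\nabla_VN}\bA(N,N) - \bA(V,\nabla_VN).
\]
This is $O(1+|A|)$, since $\nabla_VN$ is the tangential part of $\bar\nabla_V\bar\nabla d$. By Codazzi and \eqref{eqn:P},
\[
(\nabla_NA)(V,V) = (\nabla_VA)(V,N) = O(1+|A|).
\]
The entry $(\nabla_NA)(N,N)$ obeys the same bound, because $\tr\nabla_NA = \nabla_NH = O(H)$. Finally $\nabla_N\bA = \nabla_NA + O(1+|A|)$.
\end{proof}

\section{Controlling $|A|$}\label{section:A-H}

\begin{proof}[Proof of Theorem \ref{theorem:A-H}]
Fix $a = a(S,n) \geq 1$ so that $|P| \leq a$ and $|E| \leq a(1+|A|^2)$. Let
\[
W = |\bA| + a, \qquad M = \bA/|\bA| .
\]
Then $1 + |A| \leq 2W$. Since $|\nabla\bA|^2 = |\nabla|\bA||^2 + |\bA|^2|\nabla M|^2$, Proposition \ref{prop:P} gives
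\begin{equation}\label{eqn:W}
\Box W = \ip{M}{\Box\bA} - |\bA||\nabla M|^2 \leq |A|^2W + a - |\bA||\nabla M|^2 .
\end{equation}
On $\partial\Sigma$ we have $\nabla_NH = O(H)$, and $\nabla_NW = \ip{M}{\nabla_N\bA} = O(W)$ by Lemma \ref{lemma:boundary}. So we can fix $b = b(S,n) > 0$ such that
\[
\psi = \log W - \log H - bd - \alpha t
\]
has $\nabla_N\psi < 0$. Here $\alpha \geq \alpha_0$ is chosen below. It suffices to show $\psi \leq C(S,\Sigma_0)$.

Given $t_1 < T$, consider a point where $\psi$ attains its maximum over $\Sigma\times[0,t_1]$. If $t = 0$ there, we are done. If $|\bA| \leq 2H + a$ there, then $W/H \leq 2 + 2a/H \leq Ce^{\alpha_0t}$ by Proposition \ref{prop:H-and-F}, and we are again done. So suppose $t > 0$ and $|\bA| > 2H + a$. The point is interior, and hence $\nabla\psi = 0$ and $\Box\psi \geq 0$.

At this point $|M| = 1$ and $|\tr M| \leq 1/2$. Let $\delta$ be the second largest of the absolute values of the eigenvalues of $M$. The largest is at most $1/2 + (n-1)\delta$, so $1 \leq 1/2 + 2(n-1)\delta$, and $\delta \geq 1/(4n)$. Also $W \leq 2|\bA|$. Lemma \ref{lemma:codazzi} therefore gives, with $c = c(S,n)$,
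\[
|\nabla\log W| \leq |\nabla\log|\bA|| \leq c(1 + |\nabla M|).
\]
Using \eqref{eqn:W}, and then $\nabla\log H = \nabla\log W - b\nabla d$, we obtain
\begin{align*}
0 \leq \Box\psi
&\leq 1 - \tfrac12|\nabla M|^2 + |\nabla\log W|^2 - |\nabla\log H|^2 - b\,\Box d - \alpha \\
&\leq c(1 + |\nabla M|) - \tfrac12|\nabla M|^2 - \alpha .
\end{align*}
This is impossible once $\alpha > c + c^2/2$.
\end{proof}

\section{Convexity pinching}\label{section:convexity}

We now prove Theorem \ref{theorem:convexity}. Assume $T < \infty$ and fix $\epsilon > 0$. In this section $c$ denotes a positive constant depending on $(S,\Sigma_0,T,n,\epsilon)$. By Theorem \ref{theorem:A-H} and Propositions \ref{prop:boundary} and \ref{prop:H-and-F}, the conditions \eqref{eqn:standing} hold, and
\begin{equation}\label{eqn:orders}
1 + |A| \leq cH .
\end{equation}

\begin{definition}
Let $K = \epsilon^{-1}\log(n+4)$, and set
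\[
M = \bA/H, \qquad Y = e^{-KM}, \qquad \Phi = \tr Y, \qquad Q = 1 + |\nabla M| .
\]
Write $\mu_1 \leq \dots \leq \mu_n$ for the eigenvalues of $M$. For a constant $b$ to be fixed in the next lemma, define
\[
G = \Phi - (n+2) - \sin(bd), \qquad X_k = \frac{2nK}{H}\big( Y_{ij}\nabla_kh_{ij} - Y_{kj}\nabla_jH \big),
\]
where we sum over $i,j$ in an orthonormal frame.
\end{definition}

We have $\tr M = 1$. By \eqref{eqn:orders}, $M$, $Y$ and $G$ are bounded, and $|\nabla Y| \leq c|\nabla M|$. We check the four conditions of $(\star)$, each for some $\Lambda = \Lambda(S,\Sigma_0,T,n,\epsilon)$.

\begin{lemma}\label{lemma:check-boundary}
For a suitable $b = b(S,\Sigma_0,T,n,\epsilon)$, \textup{(BOUNDARY)} holds.
\end{lemma}

\begin{proof}
The tensor $Y$ is diagonal in the basis of Lemma \ref{lemma:boundary}. By that lemma and \eqref{eqn:orders}, both
\begin{align*}
\nabla_N\Phi &= -\frac{K}{H}\big( \ip{Y}{\nabla_N\bA} - \ip{Y}{M}\nabla_NH \big), \\
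\ip{X}{N} &= \frac{2nK}{H}\big( \ip{Y}{\nabla_NA} - Y(N,N)\nabla_NH \big)
\end{align*}
are at most $c$. Since $\nabla_N\sin(bd) = b$ on $\partial\Sigma$, we can take $b = c+1$.
\end{proof}

\begin{lemma}\label{lemma:check-gradient}
Where $G > 0$ we have $|v| \leq cQ$ and $|\nabla A| \leq cHQ$. In particular \textup{(GRADIENT)} holds.
\end{lemma}

\begin{proof}
If $G > 0$ then $\Phi > n+1$, and so $\mu_1 \leq -K^{-1}\log(1 + 1/n)$. On the other hand $\mu_n \geq 1/n$. Lemma \ref{lemma:codazzi} with $\rho = H$ gives $|v| \leq cQ$. The second bound follows from $\nabla A = H(\nabla M + v\otimes M) - \nabla P$.
\end{proof}

\begin{lemma}\label{lemma:check-evolution}
Condition \textup{(EVOLUTION)} holds.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:P} we have $\Box M = 2\nabla_vM + E/H$, and $|E|/H \leq cH$. The second derivative of $M \mapsto \tr e^{-KM}$ in the direction of a symmetric matrix $Z$ is, in an eigenbasis of $M$,
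\[
K^2\sum_{i,j}Z_{ij}^2\int_0^1 e^{-K(s\mu_i + (1-s)\mu_j)}\,ds \geq |Z|^2/c .
\]
The chain rule therefore gives $\Box\Phi \leq 2\ip{v}{\nabla\Phi} - |\nabla M|^2/c + cH$. As $\nabla\sin(bd)$ and $\Box\sin(bd)$ are bounded,
\[
\Box G \leq 2\ip{v}{\nabla G} - |\nabla M|^2/c + c(1 + |v| + H).
\]
Where $G > 0$ we have $|v| \leq cQ$. We conclude by Young's inequality, since $|\nabla M|^2 \geq Q^2/2 - 1$ and $1 \leq cH$.
\end{proof}

\begin{lemma}\label{lemma:check-simons}
Condition \textup{(SIMONS)} holds.
\end{lemma}

\begin{proof}
We work where $G > 0$. Summing the inequality $se^s \geq e^s - 1$ over $s = -K\mu_i$ gives
\[
-K\ip{Y}{M} \geq \Phi - n \geq 1 .
\]
By Lemma \ref{lemma:check-gradient} we have $|\nabla(Y/H)|\,|\nabla A| \leq cQ^2$. Using Simons' identity \eqref{eqn:simons}, together with $\ip{Y}{A^2} \geq 0$ and $A = HM - P$, we find
\begin{align*}
\vecdiv X
&\geq \frac{2nK}{H}\ip{Y}{HA^2 - |A|^2A} - cQ^2 \\
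&\geq -2nK|A|^2\ip{Y}{M} - cH - cQ^2 \\
&\geq 2H^2 - cH - cQ^2 .
\end{align*}
The last step used $n|A|^2 \geq H^2$. Since $Q \geq 1$, we have $cH \leq H^2 + c^2Q^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:convexity}]
By Lemmas \ref{lemma:check-boundary}--\ref{lemma:check-simons}, $G$ satisfies $(\star)$. Theorem \ref{theorem:general} gives $G_+^pH \leq C_1$, with $p$ and $C_1$ depending only on $(S,\Sigma_0,T,n,\epsilon)$.

Where $H \geq C_1$ we have $G \leq 1$, and so $e^{-K\mu_1} \leq \Phi \leq n+4$. By our choice of $K$ this says $\mu_1 \geq -\epsilon$, and hence $\lambda_1 \geq -\epsilon H - |P|$. Where $H \leq C_1$ we have $|A| \leq cC_1$. This proves \eqref{eqn:lambda-1}.

By Theorem \ref{theorem:A-H}, $|A| \leq C_0H$ for a constant $C_0$ independent of $\epsilon$. Any negative term of $S_k$ contains a negative principal curvature, so \eqref{eqn:lambda-1} implies
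\[
S_k \geq -\binom{n}{k}(\epsilon H + C_\epsilon)(C_0H)^{k-1} .
\]
Choose $\epsilon$ so that $\binom{n}{k}C_0^{k-1}\epsilon \leq \eta/2$ for every $k$. The remaining multiple of $H^{k-1}$ is at most $\frac{\eta}{2}H^k + C$, which proves \eqref{eqn:S-k}.
\end{proof}

\begin{thebibliography}{EHIZ22}

\bibitem[Bre21]{brendle}
S.~Brendle.
\newblock The isoperimetric inequality for a minimal submanifold in Euclidean space.
\newblock {\em J. Amer. Math. Soc.}, 34:595--603, 2021.

\bibitem[Che26]{cheng}
L.~Cheng.
\newblock Local convexity and planarity estimates for mean curvature flow.
\newblock arXiv:2610.21903, 2026.

\bibitem[Ede16]{edelen}
N.~Edelen.
\newblock Convexity estimates for mean curvature flow with free boundary.
\newblock {\em Adv. Math.}, 294:1--36, 2016. arXiv:1411.3864.

\bibitem[EHIZ22]{ehiz}
N.~Edelen, R.~Haslhofer, M.~N. Ivaki, and J.~J. Zhu.
\newblock Mean convex mean curvature flow with free boundary.
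\newblock {\em Comm. Pure Appl. Math.}, 75:767--817, 2022.

\bibitem[HK17]{hk}
R.~Haslhofer and B.~Kleiner.
\newblock Mean curvature flow of mean convex hypersurfaces.
\newblock {\em Comm. Pure Appl. Math.}, 70:511--546, 2017.

\bibitem[HS99a]{hs-convex}
G.~Huisken and C.~Sinestrari.
\newblock Convexity estimates for mean curvature flow and singularities of mean convex surfaces.
\newblock {\em Acta Math.}, 183:45--70, 1999.

\bibitem[HS99b]{hs-scalar}
G.~Huisken and C.~Sinestrari.
\newblock Mean curvature flow singularities for mean convex surfaces.
\newblock {\em Calc. Var.}, 8:1--14, 1999.

\bibitem[Hui84]{huisken}
G.~Huisken.
\newblock Flow by mean curvature of convex surfaces into spheres.
\newblock {\em J. Differential Geometry}, 20:237--266, 1984.

\bibitem[Kry76]{krylov}
N.~V. Krylov.
\newblock Sequences of convex functions and estimates of the maximum of the solution of a parabolic equation.
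\newblock {\em Siberian Math. J.}, 17:226--236, 1976.

\bibitem[Lan17]{langford}
M.~Langford.
\newblock A general pinching principle for mean curvature flow and applications.
\newblock {\em Calc. Var.}, 56:107, 2017.

\bibitem[Lan21]{langford-local}
M.~Langford.
\newblock Local convexity estimates for mean curvature flow.
\newblock arXiv:2103.16728, 2021.

\bibitem[Sta96a]{stahl-convergence}
A.~Stahl.
\newblock Convergence of solutions to the mean curvature flow with a Neumann boundary condition.
\newblock {\em Calc. Var.}, 4:421--441, 1996.

\bibitem[Sta96b]{stahl-regularity}
A.~Stahl.
\newblock Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition.
\newblock {\em Calc. Var.}, 4:385--407, 1996.

\bibitem[Tso85]{tso}
K.~Tso.
\newblock On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations.
\newblock {\em Comm. Partial Differential Equations}, 10:543--553, 1985.

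\bibitem[Whi03]{white}
B.~White.
\newblock The nature of singularities in mean curvature flow of mean-convex sets.
\newblock {\em J. Amer. Math. Soc.}, 16:123--138, 2003.

\end{thebibliography}

\end{document}
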